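\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem*{main}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\D}{\mathcal{D}}
\newcommand{\Si}{\Sigma_{\mathrm{in}}}
\newcommand{\So}{\Sigma_{\mathrm{out}}}
\newcommand{\nra}{\ensuremath{\mathsf{NRA}}}
\newcommand{\ura}{\ensuremath{\mathsf{URA}}}
\newcommand{\dra}{\ensuremath{\mathsf{DRA}}}
\newcommand{\ido}{\ensuremath{\mathsf{DRA}_{\mathsf{ido}}}}
\newcommand{\tf}{\ensuremath{\mathsf{NRA}_{\mathsf{tf}}}}
\newcommand{\rt}{\ensuremath{\mathsf{RT}}}
\newcommand{\real}{\textnormal{\textsc{Real}}}
\newcommand{\Exp}{\textnormal{\textsc{ExpTime}}}
\newcommand{\EExp}{\textnormal{\textsc{2ExpTime}}}

\title{Synthesis of Register Transducers with Finitely Many Data}
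\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Reactive systems that exchange data from an infinite set can be specified by
register automata and implemented by register transducers. Exibard, Filiot and
Reynier classified the resulting synthesis problems, with and without a bound
on the registers of the implementation. We give a short proof of their
classification, with the same complexity bounds. All the algorithms come from
running the specification on a finite set of actual data values, and their
correctness rests on one elementary lemma about valuations. The algorithm for
test-free specifications extends to all nondeterministic specifications with
positive tests. We also shorten the reductions behind the lower bounds.
\end{abstract}

\section*{Introduction}

A reactive system answers each input with an output, forever. \emph{Reactive
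synthesis} asks for such a system, given a description of the executions it may
have. When inputs and outputs range over finite alphabets and the description
is an $\omega$-automaton, the problem is solved by the theorem of B\"uchi and
Landweber~\cite{BL69}.

Finite alphabets do not suit a server that must answer every request with the
identifier of its sender, since there is no bound on the number of identifiers.
Its executions are \emph{data words}, whose letters carry a value from an
infinite set. \emph{Register automata}~\cite{KF94} store such values and
compare them for equality, and \emph{register transducers} can also output
them. Synthesis then has two forms. In the \emph{bounded} form, the number $k$
of registers of the transducer is prescribed. In the \emph{unbounded} form, any
number will do.

Exibard, Filiot and Reynier~\cite{EFR21} studied both forms for four classes of
specifications: nondeterministic (\nra), universal (\ura), deterministic with
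input-driven outputs (\ido), and nondeterministic test-free (\tf). Their main
result is the following classification, all of which we reprove.

\begin{main}
The synthesis problems have the status shown in Table~\ref{tbl}. Moreover, a
realisable \ido{} with $r$ registers is realised by a transducer with $r$
registers, so its bounded problem is in \Exp{} when $k\ge r$.
\end{main}

\begin{table}[ht]
\centering\small
\begin{tabular}{lcccc}
\toprule
 & \ido & \nra & \ura & \tf\\
\midrule
Bounded & \EExp & undecidable ($k\ge1$) & \EExp & \EExp\\
 & Thm.~\ref{thm:bura} & Thm.~\ref{thm:nra} & Thm.~\ref{thm:bura}
 & Thm.~\ref{thm:btf}\\[1mm]
Unbounded & \Exp-complete & undecidable & undecidable & no claim\\
 & Thm.~\ref{thm:ido} & Thm.~\ref{thm:nra} & Thm.~\ref{thm:ura} & \\
\bottomrule
\end{tabular}
\caption{The classification of~\cite{EFR21}. The bound $k$ is given in unary.
The last cell is left open there, and we do not settle it.}\label{tbl}
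\end{table}

\subsubsection*{Contributions}

We never build an abstraction of the data. We keep the ordinary semantics of
the machines and restrict it to a finite set $F$ of data, with one element more
than there are registers. This removes most of the steps in~\cite{EFR21}.
\begin{itemize}
\item For \ido, we solve the game on configurations over $F$. An implementation
is already a strategy in this game, so the normal form for specifications and
the concretisation of abstract plays are not needed.
\item For bounded synthesis from \ura, one finite automaton runs the
specification and the registers of the transducer together over $F$. It
replaces the transfer theorem, the auxiliary register automata and the
projection onto labels.
\item For \tf, we use the same automaton with fewer transitions. The theory of
origin functions is replaced by the remark that a positive test survives when
more values become equal.
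\item For the undecidability result on \ura, the forbidden executions are
described by two simple conditions. We need neither a structured input nor the
closure of \ura{} under union.
\end{itemize}
We use without proof only four classical results, all also used
in~\cite{EFR21}: Facts~\ref{fact:nsv}, \ref{fact:games}, \ref{fact:church}
and~\ref{fact:atm}. No result of~\cite{EFR21} is assumed.

\subsubsection*{Related Work}

Khalimov, Maderbacher and Bloem~\cite{KMB18} first solved bounded synthesis
from \ura, using automata that track partitions of the registers. Later work
treats bounded environments~\cite{KK19}, further data domains, through regular
approximations of the feasible sequences of actions~\cite{EFK22}, and logical
specifications~\cite{DFR26}. We follow~\cite{KMB18,EFR21} in viewing a register
transducer as a finite transducer over tests and assignments.

That $m+1$ data suffice to simulate a run with $m$ registers is due to Kaminski
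and Francez~\cite[Proposition~4]{KF94}. This cut-off is applied to model
checking in~\cite{KMB18}, where a remark explains why it does not immediately
give a complete synthesis procedure: the system would have to output its
register values while being forbidden to see the input values. We avoid this
obstacle by keeping all values in the states of the automaton that checks the
system. The system neither reads nor writes them.

Several other ideas are borrowed. From~\cite{EFR21} come the use of pairwise
distinct inputs for \tf{} and the alternative behind Theorem~\ref{thm:ura}
(remember every input, or collect enough data to write a witness). Storing tape
cells in registers is taken from~\cite{DL09,EFR21}, and replacing copies
between registers by pointers goes back to~\cite{KF94}. The invariance of
positive automata under identification of data is studied in~\cite{FMU23}; it
is a form of Wolper's data independence~\cite{Wol86}. Results that go further
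in other directions include deterministic specifications over ordered
data~\cite{EFK21} and the undecidability, announced in~\cite{LLPP26}, of
related games with a single register.

\section{Data Words and Register Automata}

\subsection{Definitions}

Fix a countably infinite set $\D$ of \emph{data} and an element $d_0\in\D$. A
\emph{data word} over a nonempty finite set $\Sigma$ of \emph{labels} is a
sequence over $\Sigma\times\D$, infinite unless stated otherwise.

Let $R$ be a finite set of registers. A \emph{valuation} is a map
$\theta\colon R\to\D$. For $\alpha\subseteq R$, the valuation
$\theta[\alpha\leftarrow d]$ has value $d$ on $\alpha$ and agrees with $\theta$
elsewhere. A \emph{test} $\phi$ is a Boolean combination of atoms $x^=$ with
$x\in R$, where $\theta,d\models x^=$ means $\theta(x)=d$. Thus
\begin{center}
\emph{whether $\theta,d\models\phi$ depends only on the set $\theta^{-1}(d)$.}
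\end{center}

A \emph{register automaton} has a finite set $Q$ of states, an initial state
$q_0$, registers $R$, priorities $c\colon Q\to\mathbb N$, and finitely many
transitions $(q,\sigma,\phi,\alpha,q')$. Such a transition leads from the
\emph{configuration} $(q,\theta)$ to $(q',\theta[\alpha\leftarrow d])$ on the
letter $(\sigma,d)$, provided $\theta,d\models\phi$. A \emph{run} is an
infinite sequence of such steps, starting in $q_0$ with $d_0$ in every
register. It is \emph{accepting} if the largest priority seen infinitely often
is even.

An \nra{} accepts a word if some run on it is accepting, and a \ura{} if all
runs on it are. Hence adding $1$ to the priorities of an \nra{} gives a \ura{}
for the complement. A \dra{} is an \nra{} in which no configuration has two
transitions enabled on the same letter.

On finite data words, an \nra{} has final states instead of priorities. Its
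language is invariant under the permutations of $\D$ that fix $d_0$, since
these preserve all tests.

\begin{fact}[\cite{NSV04}]\label{fact:nsv}
It is undecidable whether an \nra{} on finite data words accepts all of them.
\end{fact}

\subsection{Comparing Valuations}

For valuations $\eta,\theta$ of a finite set $X$ of registers, write
$\eta\sqsubseteq\theta$ if $\eta(x)=\eta(y)$ implies $\theta(x)=\theta(y)$.
Equivalently, $\eta^{-1}(\eta(x))\subseteq\theta^{-1}(\theta(x))$ for all $x$.
Write $\eta\equiv\theta$ if $\eta\sqsubseteq\theta\sqsubseteq\eta$.

\begin{lem}\label{lem:val}\leavevmode
\begin{enumerate}
\item If $\eta\sqsubseteq\theta$ and $\eta^{-1}(e)\subseteq\theta^{-1}(d)$,
then $\eta[\alpha\leftarrow e]\sqsubseteq\theta[\alpha\leftarrow d]$ for all
$\alpha\subseteq X$. By symmetry, the same holds with $\equiv$ and $=$ in place
of $\sqsubseteq$ and $\subseteq$.
\item If $\eta\equiv\theta$ and $\eta$ takes its values in a set $F$ with
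$|F|>|X|$, then for every $d\in\D$ there is $e\in F$ with
$\eta^{-1}(e)=\theta^{-1}(d)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $x,y$ have the same value in $\eta[\alpha\leftarrow e]$. If both or
neither belong to $\alpha$, they have the same value in
$\theta[\alpha\leftarrow d]$. If only $x$ does, then $\eta(y)=e$, so
$\theta(y)=d$, and the conclusion is the same.

(2) If $d=\theta(x)$ for some $x$, take $e=\eta(x)$. Otherwise take any
$e\in F\setminus\eta(X)$.
\end{proof}

\section{Synthesis of Register Transducers}

\subsection{Specifications and Implementations}

An \emph{execution} is an infinite sequence of \emph{rounds}, each consisting
of an input in $\Si\times\D$ followed by an output in $\So\times\D$. A
\emph{specification} is a set of executions. It is given by a register
automaton that alternates between \emph{input states} and \emph{output states},
starting with an input state. An \emph{implementation} is a total function that
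gives the output of each round from the inputs up to and including that round.
It \emph{realises} a specification that contains all its executions.

A \emph{Mealy machine} from $I$ to $O$ is a finite, deterministic and complete
machine that answers each letter of $I$ with a letter of $O$. Its \emph{traces}
are the resulting words in $(I\times O)^\omega$. A \emph{transducer with $k$
registers} $K=\{1,\dots,k\}$ is a Mealy machine from
\[
I=\Si\times2^K\qquad\text{to}\qquad O=\So\times2^K\times K.
\]
It defines an implementation as follows. It keeps a valuation $\nu$ of $K$,
initially equal to $d_0$ everywhere. On the input $(\sigma,d)$, the machine
reads $(\sigma,\nu^{-1}(d))$ and answers some $(\gamma,\beta,j)$. The valuation
becomes $\nu'=\nu[\beta\leftarrow d]$, and the output is $(\gamma,\nu'(j))$.
This is the model of~\cite{EFR21}, with each test replaced by the sets
$\nu^{-1}(d)$ that satisfy it. Every output comes from a register, so we may
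assume $k\ge1$.

The problem $\real(\mathcal S,\rt[k])$ asks whether a given specification in
the class $\mathcal S$ is realised by a transducer with at most $k$ registers,
or equivalently with exactly $k$. The problem $\real(\mathcal S,\rt)$ asks
whether this holds for some $k$.

\subsection{The Data-Free Case}

\begin{fact}[see \cite{Zie98}]\label{fact:games}
The winner of a finite parity game of size $m$ with $p$ priorities has a
positional winning strategy, and can be determined in time $m^{O(p)}$.
\end{fact}

\begin{fact}[\cite{BL69}, with determinisation as in \cite{Pit07}]
\label{fact:church}
Let $P$ be a finite parity automaton over $I\times O$, either nondeterministic
or universal, with priorities on states or on transitions. In time exponential
in $|P|+|I|+|O|$, one can decide whether some Mealy machine has all its traces
accepted by $P$, and if so construct one.
\end{fact}

\section{Unbounded Synthesis}

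\subsection{Undecidability}

Both reductions start from Fact~\ref{fact:nsv}. Let $B$ be an \nra{} on finite
data words over $\Sigma$, and let $\#\notin\Sigma$ be a new label.

\begin{thm}\label{thm:nra}
$\real(\nra,\rt)$ is undecidable, and so is $\real(\nra,\rt[k])$ for each
$k\ge1$.
\end{thm}
\begin{proof}
Take $\Si=\Sigma\cup\{\#\}$. An \nra{} can ignore the outputs and check that
either the input contains no $\#$, or its prefix before the first $\#$ is in
$L(B)$. If $B$ accepts all words, every transducer realises this specification.
If $w\notin L(B)$, an input beginning with $w\#$ admits no correct output.
\end{proof}

\begin{thm}\label{thm:ura}
$\real(\ura,\rt)$ is undecidable.
\end{thm}
\begin{proof}
Take a single input label and $\So=\Sigma\cup\{\#\}$. Call an execution
\emph{bad} if
\begin{enumerate}
\item[(a)] its output has at least two $\#$, and the word strictly between the
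first two is in $L(B)$; or
\item[(b)] its output has fewer than two $\#$, and some input datum is output
only finitely often.
\end{enumerate}
An \nra{} recognises the bad executions by guessing which case holds. For~(a),
it leaves its registers untouched until the first $\#$, and then runs $B$ on
the outputs until the second. For~(b), it stores some input datum, guesses a
time after which this datum is never output, and blocks if it sees two $\#$.
So the other executions form a \ura{} specification $S$. We claim that a
transducer realises $S$ if and only if $B$ rejects some word.

Suppose that $B$ rejects $w$, which contains $m$ distinct data other than
$d_0$. Our transducer has $m+1$ registers, one of which keeps $d_0$. It stores
each input datum that it does not yet hold in an unused register. Meanwhile it
outputs its registers cyclically, with a label from $\Sigma$. If this goes on
forever, every input datum is output infinitely often. If instead all $m$ other
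registers get filled, the transducer stops storing and outputs $\#w'\#$, where
$w'$ is $w$ with its $m$ data renamed to the stored ones. By invariance under
permutations, $w'\notin L(B)$. In neither case is the execution bad.

Conversely, suppose that $B$ accepts all words and that a transducer with $k$
registers realises $S$. By~(a), it never outputs two $\#$. Give it pairwise
distinct input data. By~(b), it outputs each of them infinitely often. As no
datum is supplied twice, each must be held in the registers forever from its
arrival on. After $k+1$ rounds this is impossible.
\end{proof}

\subsection{A Decidable Subclass: Input-Driven Outputs}

\begin{defi}[\cite{EFR21}]
A \ido{} is a \dra{} specification in which every output transition has a test
of the form $x^=$.
\end{defi}

Let $A$ be a \ido{} with registers $R$ and $r=|R|$. Fix $F\subseteq\D$ with
$d_0\in F$ and $|F|=r+1$. The parity game $G$ is played on the configurations
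of $A$ with values in $F$, starting from the initial one. In an input state,
Adam picks a letter in $\Si\times F$ and $A$ reads it. In an output state, Eve
picks a transition, and $A$ takes it on the one datum that satisfies its test.
Eve loses if $A$ cannot move. Otherwise she wins if the run is accepting.

\begin{prop}\label{prop:ido}
The following are equivalent:
\begin{enumerate}
\item a transducer with $r$ registers realises $L(A)$;
\item some implementation realises $L(A)$;
\item Eve wins $G$.
\end{enumerate}
\end{prop}
\begin{proof}
$(1)\Rightarrow(2)$ is trivial. For $(2)\Rightarrow(3)$, Eve passes Adam's
letters to the implementation and picks the transitions that $A$ takes on its
answers. These answers are register contents, so they stay in $F$. Since $A$ is
deterministic and accepts every execution of the implementation, the play never
blocks and is an accepting run.

$(3)\Rightarrow(1)$. Fix a positional winning strategy of Eve. The state of our
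transducer consists of a position $(q,\eta)$ of a play that follows this
strategy, and a map $p\colon R\to K=\{1,\dots,r\}$. With $\nu$ the valuation of
the transducer, the invariant is:
\begin{center}
on the execution so far, $A$ has reached $(q,\theta)$, where
$\theta=\nu\circ p$ and $\theta\equiv\eta$.
\end{center}
This holds initially for any $p$. On the input $(\sigma,d)$, the transducer
knows $\theta^{-1}(d)=p^{-1}(\nu^{-1}(d))$. It picks $e\in F$ with
$\eta^{-1}(e)=\theta^{-1}(d)$, which exists by Lemma~\ref{lem:val}(2), and
plays $(\sigma,e)$ as Adam's move. As the strategy is winning, this move enables
a transition, and the real input enables the same one. Let $\alpha$ be its
assignment. If $\alpha\neq\varnothing$, then $|R\setminus\alpha|<r$, so some
$j\in K$ lies outside $p(R\setminus\alpha)$. The transducer stores $d$ in $j$
and sets $p$ to $j$ on $\alpha$.

Eve now picks a transition, say with label $\gamma$, test $x^=$ and assignment
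$\alpha'$. The transducer outputs $\gamma$ with the content of register $p(x)$,
and sets $p$ to $p(x)$ on $\alpha'$. Both half-rounds preserve
$\theta=\nu\circ p$ by construction, and $\theta\equiv\eta$ by
Lemma~\ref{lem:val}(1). Thus the run of $A$ visits the same states as a play
won by Eve, and is accepting. Transitions of the transducer that are never used
can be defined arbitrarily.
\end{proof}

For the lower bound we use alternating Turing machines in the following form. A
machine works on $n$ binary cells, initially all $0$. It \emph{accepts} if the
existential player can force the computation into a universal configuration
where no transition applies.

\begin{fact}[\cite{CKS81}]\label{fact:atm}
Given such a machine and $n$ in unary, deciding whether it accepts is
\Exp-hard.
\end{fact}

\begin{thm}\label{thm:ido}
$\real(\ido,\rt)$ is \Exp-complete. For specifications with at most $k$
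registers, $\real(\ido,\rt[k])$ has the same answer, and so is in \Exp.
\end{thm}
\begin{proof}
The game $G$ has $|Q|(r+1)^r$ positions and at most $|Q|$ priorities. The upper
bounds follow from Proposition~\ref{prop:ido} and Fact~\ref{fact:games}.

For hardness, we simulate a machine $M$ as in Fact~\ref{fact:atm} by a \ido{}
of polynomial size. Its labels are the transitions of $M$, and its state
records the state of $M$ and the head position $i$. It has a register $z$ that
is never assigned, and registers $x_1,\dots,x_n$, where $x_h$ holds $d_0$
exactly when cell $h$ contains $0$. All output tests are $z^=$. One step of $M$
takes two rounds.
\begin{itemize}
\item In the first, the input datum must satisfy $z^=$, and testing $x_i^=$ on
it reveals the scanned bit. An applicable transition must then be named, by the
input label if $M$ is in a universal state and by the output label otherwise.
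\item In the second, the input datum must satisfy $z^=$ if this transition
writes $0$, and $\neg z^=$ if it writes $1$. The automaton stores it in $x_i$
and updates the state and head position.
\end{itemize}
The remaining labels are ignored. An input that breaks these rules leads to an
accepting sink, and an output that breaks them blocks the run. All states
outside the sink have priority $1$.

The input can obey the rules except at a universal configuration with no
applicable transition. While the rules are obeyed, the inputs choose the
universal moves of $M$ and the outputs choose the existential ones. So an
implementation can force the run into the sink if and only if $M$ accepts.
Proposition~\ref{prop:ido} turns such an implementation into a transducer.
\end{proof}

\section{Bounded Synthesis: One Automaton for Both Cases}

Fix $k$ and a specification automaton $A$ with $r$ registers $R$. Put
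$X=R\uplus K$, so that one valuation of $X$ describes the registers of both $A$
and a transducer. Fix $F\subseteq\D$ with $d_0\in F$ and $|F|=r+k+1$.

\subsection{Running the Specification on Actions}

For $C\in\{F,\D\}$ we define a parity automaton $P_C$ over $I\times O$. Its
states are the pairs $(q,\theta)$, with $q$ an input state of $A$ and
$\theta\colon X\to C$. It starts in $q_0$ with $d_0$ in every register. From
$(q,\theta)$, on the letter $\big((\sigma,E),(\gamma,\beta,j)\big)$, it
simulates one round:
\begin{enumerate}
\item it chooses $d\in C$ with $\theta^{-1}(d)\cap K=E$ and a transition
$(q,\sigma,\phi,\alpha,q')$ of $A$ with $\theta,d\models\phi$, and puts
$\theta'=\theta[\alpha\cup\beta\leftarrow d]$;
\item it chooses a transition $(q',\gamma,\psi,\alpha',q'')$ of $A$ with
$\theta',\theta'(j)\models\psi$, and moves to
$(q'',\theta'[\alpha'\leftarrow\theta'(j)])$.
\end{enumerate}
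Each such set of choices is a transition of $P_C$, with priority
$\max\{c(q'),c(q'')\}$. It is \emph{fresh} if $\theta^{-1}(d)=\varnothing$.

The automaton $P_\D$ merely restates the semantics. On a trace of a transducer
$T$, the restriction of $\theta$ to $K$ is the valuation of $T$ on the chosen
data, and the condition on $E$ says that $T$ reads the right letter. Hence
\begin{equation}\label{eq:sem}
\text{the runs of $P_\D$ on traces of $T$ are the runs of $A$ on executions of
$T$,}
\end{equation}
and this correspondence preserves acceptance. A trace that arises from no input
data word has no run.

The automaton $P_F$ is a finite part of $P_\D$, with at most
$|Q|(r+k+1)^{r+k}$ states. It can be constructed, alphabets included, in time
exponential in $|A|+k$.

\begin{lem}\label{lem:cut}
For every run of $P_\D$ there is a run of $P_F$ on the same word that uses the
same transitions of $A$, and is fresh whenever the first run is.
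\end{lem}
\begin{proof}
We follow the given run while keeping a valuation $\eta\colon X\to F$ with
$\eta\equiv\theta$. In step~1, replace $d$ by some $e\in F$ with
$\eta^{-1}(e)=\theta^{-1}(d)$, using Lemma~\ref{lem:val}(2). This preserves the
condition on $E$, the test $\phi$ and freshness, and Lemma~\ref{lem:val}(1)
gives $\eta'\equiv\theta'$. In step~2, the data $\eta'(j)$ and $\theta'(j)$
are therefore held by the same registers. So $\psi$ is preserved, and
Lemma~\ref{lem:val}(1) applies again.
\end{proof}

\subsection{The Case of Universal Specifications}

\begin{thm}\label{thm:bura}
$\real(\ura,\rt[k])$ and $\real(\ido,\rt[k])$ are in \EExp.
\end{thm}
\begin{proof}
Let $A$ be a \ura. By~\eqref{eq:sem}, $T$ realises $L(A)$ if and only if no
trace of $T$ has a rejecting run in $P_\D$. By Lemma~\ref{lem:cut}, and since
$P_F$ is a part of $P_\D$, we may replace $P_\D$ by $P_F$ in this condition.
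Now apply Fact~\ref{fact:church} to $P_F$, read as a universal automaton.

A \dra{} becomes an equivalent \ura{} once its missing transitions are sent to
a rejecting sink, which gives the second claim.
\end{proof}

\subsection{The Case of Test-Free Specifications}

\begin{defi}
An \nra{} specification is \emph{test-free} (\tf, \cite{EFR21}) if its input
tests are all $\top$, and its output transitions have a test $x^=$ and assign
nothing. More generally, it is \emph{positive} if all its tests are built from
$\top$ and atoms $x^=$ using $\wedge$ and $\vee$.
\end{defi}

A positive test that holds for $\eta,e$ also holds for $\theta,d$ whenever
$\eta^{-1}(e)\subseteq\theta^{-1}(d)$. This is the only property we need.

\begin{thm}\label{thm:btf}
Bounded synthesis is in \EExp{} for positive \nra. In particular,
$\real(\tf,\rt[k])$ is in \EExp.
\end{thm}
\begin{proof}
Let $A$ be positive. Let $P^\circ$ be $P_F$ with only its fresh transitions,
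read as a nondeterministic automaton over $I^\circ\times O$, where
$I^\circ=\Si\times\{\varnothing\}$. By Fact~\ref{fact:church}, it suffices to
show that a transducer with $k$ registers realises $L(A)$ if and only if some
Mealy machine from $I^\circ$ to $O$ has all its traces accepted by $P^\circ$.

Suppose that $T$ realises $L(A)$, and restrict it to $I^\circ$. Given a
sequence of input labels, attach to them pairwise distinct data other than
$d_0$. Each input then differs from everything stored by $T$ or $A$, since only
$d_0$ and earlier inputs can be stored. So $T$ follows its trace over $I^\circ$
with these labels. By~\eqref{eq:sem}, an accepting run of $A$ on this execution
is an accepting run of $P_\D$ on this trace, and all its transitions are fresh.
By Lemma~\ref{lem:cut}, $P^\circ$ accepts the trace.

Conversely, let $M$ be such a Mealy machine. Let $T$ be the transducer that
ignores comparisons and treats every $(\sigma,E)$ as $M$ treats
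$(\sigma,\varnothing)$. Fix any input data word. The trace of $M$ with the same
input labels has an accepting run in $P^\circ$; call its valuations $\eta$.
Perform the same transitions of $A$ and the same actions of $M$ with the real
input data, and call the resulting valuations $\theta$. We show by induction
that $\eta\sqsubseteq\theta$ and that all tests of $A$ still hold. In step~1,
the run chose a fresh $e$ where the real input is $d$, so
\[
\eta^{-1}(e)=\varnothing\subseteq\theta^{-1}(d).
\]
In step~2, from $\eta'\sqsubseteq\theta'$ we get
\[
\eta'^{-1}(\eta'(j))\subseteq\theta'^{-1}(\theta'(j)).
\]
Each inclusion shows that the positive test of its step still holds, and
preserves $\sqsubseteq$ by Lemma~\ref{lem:val}(1). We obtain an accepting run
of $A$ on the execution of $T$. Hence $T$ realises $L(A)$.
\end{proof}

Theorems~\ref{thm:nra}, \ref{thm:ura}, \ref{thm:ido}, \ref{thm:bura}
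and~\ref{thm:btf} together prove the Main Theorem.

\section*{Conclusion}

Every decidable entry of Table~\ref{tbl} reduces to a classical problem by
restricting the data to a finite set, and Lemma~\ref{lem:val} justifies each
restriction. All three algorithms produce a transducer when one exists. The
size of the finite set depends on the number of registers of the transducer,
unless the specification itself bounds that number, as a \ido{} does. A
computable bound of this kind for \tf{} would, by Theorem~\ref{thm:btf}, make
the remaining cell decidable.

\end{document}
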